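# The quaternionic representation formula from the Laplace equation, and the exact range of the extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the General Representation Formula of Colombo, Gentili, Sabadini and Struppa in a few lines. The difference quotient of a slice regular function between two slices is harmonic, and its Cauchy data on the real axis do not depend on the slices. The Extension Theorem of the same paper is known to be false as stated. We give a short counterexample and a short proof of the theorem under a topological hypothesis, which we show is also necessary.

## 1. Introduction

Let $\mathbb S=\{I\in\mathbb H:I^2=-1\}$. The letter $i$ always denotes the unit of $\mathbb C$, never a quaternion. Let $\Omega\subset\mathbb H$ be a domain with $T=\Omega\cap\mathbb R\neq\emptyset$. For $f:\Omega\to\mathbb H$ and $I\in\mathbb S$, put
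$$D_I=\{x+iy\in\mathbb C:\ x+yI\in\Omega\},\qquad f_I(x+iy)=f(x+yI).$$
Each *slice* $D_I$ is open, $D_I\cap\mathbb R=T$, and $D_{-I}$ is the mirror image of $D_I$ in $\mathbb R$. The function $f$ is *(slice) regular* [GS] if every $f_I$ is $C^1$ and
$$(\partial_x+I\partial_y)f_I=0,\qquad\text{equivalently}\qquad \partial_yf_I=I\,\partial_xf_I. \tag{1}$$

The domain $\Omega$ is

- an *s-domain* if every $D_I$ is connected;
- *speared* [GhS] if every component of every $D_I$ meets $\mathbb R$, as holds for every s-domain;
- *axially symmetric* if all the $D_I$ coincide.

Its *symmetric completion* $\widetilde\Omega$ is the union of the spheres $x+y\mathbb S$ that meet $\Omega$.

### The results

The result announced in the abstract of [CGSS] is Theorem 3.2 of that paper. We prove it at full strength.

**Theorem A (General Representation Formula).** *Let $f$ be regular on an axially symmetric s-domain $\Omega$, and let $x+y\mathbb S\subset\Omega$. For distinct $J,K\in\mathbb S$, the quaternions*
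$$b=(J-K)^{-1}\big[Jf(x+yJ)-Kf(x+yK)\big],\qquad c=(J-K)^{-1}\big[f(x+yJ)-f(x+yK)\big]$$
*do not depend on $J,K$, and $f(x+yI)=b+Ic$ for all $I\in\mathbb S$.*

The other main statement of [CGSS] is Theorem 4.1: every regular function on an s-domain $\Omega$ extends regularly to $\widetilde\Omega$. **This statement is false**, as Dou and Ren discovered [DR] (see also [DRS] and Section 4), so it cannot be proved as printed. We prove it on exactly those s-domains where it is true.

Consider families of sets $E_{IJ}\subset D_I\cap D_J$ such that, for all $I,J,K\in\mathbb S$:

- (E1) $T\subset E_{IJ}$;
- (E2) $E_{IJ}$ is a union of components of $D_I\cap D_J$;
- (E3) $E_{IJ}\cap E_{JK}\subset E_{IK}$.

Call $\Omega$ *coherent* if the only such family is $E_{IJ}=D_I\cap D_J$. This is a purely topological condition. It holds, for example, when all the sets $D_I\cap D_J$ are connected.

**Theorem B (Extension Theorem, exact form).** *Let $\Omega$ be an s-domain or, more generally, a speared domain. Every regular function on $\Omega$ has a regular extension to $\widetilde\Omega$ if and only if $\Omega$ is coherent. The extension is unique.*

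### Previous results and proofs

*Representation.* The proof in [CGSS] takes the right-hand side of the formula as a candidate function. It checks (1) for the candidate by a noncommutative computation and applies the identity principle for regular functions. For the independence of $b$ and $c$, it quotes the case $K=-J$ from [CGS].

The shortest earlier route I know runs the candidate argument for $K=-J$ only (see [CGS] or [CSS, Theorem 2.2.4]) and then obtains general $J,K$ by linear algebra (see [GP]). Ghiloni and Stoppato [GhS] instead write down a candidate stem function, differentiate it, and use Schwarz reflection. Dou, Ren and Sabadini [DRS] prove a version of the formula along paths.

*Extension.* Gentili and Stoppato [GeS] proved the Extension Theorem for *simple* s-domains, those for which every $D_I\cap D_J\cap\{y>0\}$ is connected. Their proof passes through a corrected two-slice extension formula, a construction of tubular s-domains, a local extension theorem, a local representation formula, and a gluing argument.

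The strongest earlier result I know is that of Ghiloni and Stoppato [GhS], for *hinged* speared domains. They reduce a two-index family of stem functions to a one-index family, and compare its members using an equivalence relation on $\Omega$. In a related direction, [DJRS] characterizes domains of existence in the slice topology, using a Riemann domain.

### What is new

1. **The proof of Theorem A.** It has no candidate function whose regularity must be checked, and it uses neither stem functions nor the case $K=-J$. The earlier computations arise because $\partial_x+I\partial_y$ depends on $I$ and does not commute with left multiplication by quaternions. The Laplacian has neither defect.
2. **The route to extension.** The same lemma applies directly to nonsymmetric domains. One proposition then replaces the intermediate results listed above. It also yields a counterexample with straight slits.
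3. **The necessity in Theorem B.** To my knowledge this has not appeared before.

Several ideas are borrowed. The functions $G_I$ below are slice-by-slice stem functions, as in [GP] and [GhS]. Thickening a path that ends on $\mathbb R$ comes from [GeS]. Letting a branch cut move with $I$ comes from [DR]. Coherence is modelled on the equivalence relation of [GhS]. Their theorem and Theorem B together imply that hinged domains are coherent; I do not claim that the coherent class is strictly larger.

No result on slice regular functions is assumed. Apart from the necessity in Theorem B, we use only that holomorphic functions are harmonic and obey the identity theorem.

## 2. Proof of the representation formula

An $\mathbb H$-valued function is called harmonic if its four real components are harmonic. Sums and constant left multiples of harmonic functions are harmonic.

**Lemma 1.** *Let $U\subset\mathbb C$ be a domain meeting $\mathbb R$, and let $A\subset\mathbb S$ have at least two elements. For $J\in A$, let $f_J:U\to\mathbb H$ be a $C^1$ solution of $\partial_yf_J=J\partial_xf_J$. Suppose that all the $f_J$ have the same restriction $g$ to $U\cap\mathbb R$. Then there are harmonic functions $b,c:U\to\mathbb H$ with $f_J=b+Jc$ for all $J\in A$.*

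*Proof.* Left multiplication by $J$ makes $\mathbb H$ a complex vector space, and the equation says that $f_J$ is a holomorphic map into it. So $f_J$ is harmonic. On $U\cap\mathbb R$ we have $f_J=g$ and $\partial_yf_J=Jg'$. Hence, for distinct $J,K\in A$, the function
$$c=(J-K)^{-1}(f_J-f_K)$$
is harmonic on $U$ and satisfies
$$c=0,\qquad \partial_yc=g'\qquad\text{on }U\cap\mathbb R.$$

These conditions determine $c$. Indeed, let $u$ be a real component of the difference of two such functions. Then $u_x-iu_y$ is holomorphic and vanishes on $U\cap\mathbb R$, hence on $U$. So $u$ is constant, and the constant is $0$.

Thus $c$ does not depend on $J,K$. By its definition $f_J-Jc=f_K-Kc$, so $b=f_J-Jc$ does not depend on $J$. ∎

*Proof of Theorem A.* All the slices equal one domain $U$. Lemma 1 with $A=\mathbb S$ gives $f_I=b+Ic$ for all $I$. It follows that $Jf_J-Kf_K=(J-K)b$ and $f_J-f_K=(J-K)c$. ∎

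Lemma 1 also gives the path formula of [DRS]. If a path starting on $\mathbb R$ lies in $D_I\cap D_J\cap D_K$, with $J\ne K$, let $U$ be the component containing it and let $A=\{I,J,K\}$.

## 3. Regular functions as continuations from the real axis

Let $\mathbb H_{\mathbb C}=\mathbb H\oplus i\mathbb H\cong\mathbb C^4$. It contains both $\mathbb H$ and $\mathbb C=\mathbb R\oplus i\mathbb R$. A $C^1$ map $b+ic$ into $\mathbb H_{\mathbb C}$ is holomorphic exactly when $b_x=c_y$ and $b_y=-c_x$. We use two immediate facts:
$$(\partial_x+J\partial_y)(b+Jc)=(b_x-c_y)+J(b_y+c_x), \tag{2}$$
$$p+Jq=0\ \text{ for two distinct }J\in\mathbb S\quad\Longrightarrow\quad p=q=0. \tag{3}$$

**Proposition 2.** *Let $\Omega$ be speared. A function $g:T\to\mathbb H$ is the restriction of a regular function $f$ on $\Omega$ if and only if, for every $I\in\mathbb S$, it has a holomorphic extension $G_I:D_I\to\mathbb H_{\mathbb C}$. Both $f$ and the $G_I$ are determined by $g$.*

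*Proof.* Every component of $D_I$ contains an interval of $T$. So $g$ determines the holomorphic maps $f_I$ and $G_I$, by the identity theorem.

Suppose $f$ is given, and fix $I$. Consider the domains $U$ that meet $\mathbb R$ and have compact closure in $D_I$. They cover $D_I$: join any point to $T$ by a path in $D_I$, and take a small neighbourhood of the path.

Since $\Omega$ is open, compactness shows that each such $U$ lies in $D_J$ for all $J$ near $I$. Lemma 1 therefore gives harmonic $b,c$ on $U$ with
$$f_J=b+Jc\quad\text{on }U,\ \text{for all }J\text{ near }I.$$
By (3), the pairs $(b,c)$ obtained from two sets $U$ agree on their intersection. So $G_I=b+ic$ is well defined on $D_I$. It is holomorphic by (1), (2) and (3). At real points $b+Jc=g$ for all $J$ near $I$, so $G_I=g$ there, again by (3).

Conversely, suppose the $G_I=b_I+ic_I$ are given. Choose one unit $I$ from each pair $\pm I$, and define $f$ on $\Omega\cap(\mathbb R+\mathbb RI)$ by $f_I=b_I+Ic_I$. Distinct planes $\mathbb R+\mathbb RI$ meet only in $\mathbb R$, where each definition gives $g$. By (2), equation (1) holds for the chosen units. The equation for $-I$ is the equation for $I$ after the substitution $y\mapsto-y$. So $f$ is regular. ∎

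**Corollary 3.** *A regular function $f$ on a speared domain $\Omega$ extends regularly to $\widetilde\Omega$ if and only if $G_I=G_J$ on $D_I\cap D_J$ for all $I,J$. The extension is unique.*

*Proof.* The set $\widetilde\Omega$ is the union of the rotations of $\Omega$ about $\mathbb R$, so it is a domain whose set of real points is $T$. Each of its slices equals $D=\bigcup_ID_I$, so it is speared.

By Proposition 2, $g=f|_T$ is the restriction of a regular function $\tilde f$ on $\widetilde\Omega$ exactly when $g$ extends holomorphically to $D$. This happens exactly when the $G_I$ agree on overlaps. By the uniqueness in Proposition 2, $\tilde f$ is unique and $\tilde f|_\Omega=f$. ∎

The usual sufficient conditions follow at once; compare the subclasses of hinged domains in [GhS].

**Corollary 4.** *Every regular function on a speared domain $\Omega$ extends regularly to $\widetilde\Omega$ in each of the following cases.*

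- (a) *Every component of every $D_I\cap D_J$ meets $\mathbb R$.*
- (b) *Every nonempty set $\Omega\cap(x+y\mathbb S)$ is connected.*
- (c) *Some $D_K$ contains $D_I\cap\{y\ge0\}$ for all $I$.*

*Proof.* In each case we check the condition of Corollary 3.

(a) This is the identity theorem.

(b) Let $z\in D_I$, and take $U\ni z$ as in the proof of Proposition 2. For $J$ near $I$ we have $U\subset D_J$, so $G_J=G_I$ on $U$ by the identity theorem. Thus $I\mapsto G_I(z)$ is locally constant on the connected set $\{I:z\in D_I\}$, and hence constant.

(c) Any $z\in D_I\cap\{y\ge0\}$ is joined to $T$ by a path in that set: stop a path to $T$ at its first real point. This path lies in $D_I\cap D_K$, so $G_I(z)=G_K(z)$. In the lower half-plane use $-K$ instead. ∎

Case (a) contains the theorem of [GeS]. If $\Omega$ is simple, the parts of $D_I\cap D_J$ above and below $\mathbb R$ are both connected (for the lower part, use $-I$ and $-J$). Both parts meet a small disc in $D_I\cap D_J$ centred at a point of $T$.

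## 4. A counterexample to the unrestricted statement

Let $t(I)\in[-1,1]$ be the first coordinate of $I\in\mathbb S\subset\mathbb R^3$, and put
$$\Omega=\mathbb H\setminus\{\,s\,t(I)+(1+s)I:\ s\ge0,\ I\in\mathbb S\,\}.$$
The removed set is closed, because its parametrization is continuous and proper.

Writing $t=t(I)$, the slice $D_I$ is $\mathbb C$ minus the two rays $\pm\{i+s(t+i):s\ge0\}$. The homeomorphism
$$(x,y)\mapsto\big(x-t\,\operatorname{sgn}(y)\max(|y|-1,0),\ y\big)$$
carries $D_I$ onto the star-shaped set $\mathbb C\setminus\{iy:|y|\ge1\}$. So each $D_I$ is a simply connected domain that contains $\mathbb R$ and omits $\pm i$. In particular, $\Omega$ is an s-domain.

It follows that $g(x)=\log(1+x^2)$ extends holomorphically to every $D_I$. By Proposition 2, it is the restriction of a regular function $f$ on $\Omega$.

However, $\bigcup_ID_I=\mathbb C\setminus\{\pm i\}$. A holomorphic extension of $g$ to this set would be a primitive of $2z/(1+z^2)$. That is impossible, since the residue at $i$ is $1$. By Corollary 3, $f$ has no regular extension to $\widetilde\Omega=\mathbb H\setminus\mathbb S$.

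## 5. Proof of Theorem B

**Sufficiency.** Let $\Omega$ be coherent and $f$ regular. Let $E_{IJ}$ be the set of points of $D_I\cap D_J$ near which $G_I=G_J$. The identity theorem gives (E1) and (E2), and (E3) is transitivity of equality. Hence $E_{IJ}=D_I\cap D_J$, and Corollary 3 gives a unique extension.

**Necessity.** We use one classical consequence of the Behnke–Stein theorem: *on a connected noncompact Riemann surface, holomorphic functions separate points* [F, §26].

Suppose that every regular function on $\Omega$ extends. Let $(E_{IJ})$ be the intersection of all families satisfying (E1)–(E3). It is the smallest such family, and we must show that $E_{IJ}=D_I\cap D_J$.

The transposed family also satisfies (E1)–(E3), so $E_{IJ}=E_{JI}$. Since $\Omega$ is speared, (E1) and (E2) give $E_{II}=D_I$. Together with (E3), this shows that
$$(z,I)\sim(z,J)\iff z\in E_{IJ}$$
defines an equivalence relation on the disjoint union of the $D_I$. Let $X$ be the quotient space. The sets $E_{IJ}$ are open, so each $D_I$ embeds in $X$ as an open chart, and all transition maps are the identity.

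The space $X$ is Hausdorff. Points with different $z$ are separated by the projection $[z,I]\mapsto z$. If $[z,I]\ne[z,J]$, then by (E2) the component of $D_I\cap D_J$ containing $z$ misses $E_{IJ}$. Its copies in the charts $D_I$ and $D_J$ are then disjoint neighbourhoods of the two points.

Each component of $X$ is therefore a Riemann surface. It is noncompact, because the projection is a nonconstant holomorphic function on it. So holomorphic functions separate the points of $X$; for points in different components, use locally constant functions.

Let $h:X\to\mathbb C$ be holomorphic. On $D_I$ define the holomorphic functions
$$h_I(z)=h([z,I]),\qquad h_I^*(z)=\overline{h_{-I}(\bar z)},\qquad u_I=\frac{h_I+h_I^*}{2},\qquad v_I=\frac{h_I-h_I^*}{2i}.$$
By (E1), all the $h_I$ restrict to one function $u+iv$ on $T$, with $u$ and $v$ real. Then $u_I$ extends $u$, and $v_I$ extends $v$. By Proposition 2, $u$ and $v$ are restrictions of regular functions on $\Omega$.

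These two functions extend to $\widetilde\Omega$ by hypothesis. Corollary 3 gives $u_I=u_J$ and $v_I=v_J$ on $D_I\cap D_J$. Since $h_I=u_I+iv_I$, we get
$$h([z,I])=h([z,J])\qquad\text{for all }z\in D_I\cap D_J.$$
As $h$ was arbitrary, $[z,I]=[z,J]$, that is, $z\in E_{IJ}$. So $\Omega$ is coherent. ∎
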